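# Instability of focusing solutions and stable self-similar collapse in adiabatic shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Katsaounis and Tzavaras constructed self-similar solutions of the adiabatic power-law model that localize in infinite time, and left their stability open. We prove that for small strain-rate sensitivity these solutions are unstable. On any slab, a uniformly small perturbation produces a singularity in finite time, near any prescribed point. We also identify the singularity. It is stable under perturbations and asymptotically self-similar of the second kind, with exponents and profile that depend only on the material. The stress collapses and the velocity develops a jump. The analysis retains inertia, thermal softening and strain hardening.

## 1. Introduction

When a metal is sheared rapidly, the deformation may concentrate in a thin hot layer, across which the stress then drops abruptly. The standard model of this process is

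$$v_t=\sigma_x,\qquad \gamma_t=u:=v_x,\qquad \theta_t=\sigma u,\qquad \sigma=\theta^{-\alpha}\gamma^m u^n, \tag{1.1}$$

where $v$ is the velocity, $\gamma$ the plastic strain, $\theta$ the temperature and $\sigma$ the stress. We work in the regime of net softening and small strain-rate sensitivity:

$$\alpha>0,\qquad -1<m<\alpha,\qquad 0<n\ll1,\qquad q:=\alpha-m-n>0 .$$

In this regime Lee, Katsaounis and Tzavaras [9] found focusing solutions

$$\bar\gamma=t^a\Gamma(\xi),\quad \bar v=t^b\mathcal V(\xi),\quad \bar\theta=t^c\Theta(\xi),\quad \bar\sigma=t^d\Sigma(\xi),\qquad \xi=xt^\lambda, \tag{1.2}$$

with $\lambda,a,b>0$ and $d=c-a=-\frac{2q(1+\lambda)+n}{1+\alpha+q}$. These solutions exist for all positive times, and the rate $\lambda$ is a free parameter. Whether they describe the bands that actually form depends on their stability, which is posed as an open problem in [9].

We show that they are unstable, and we determine what replaces them.

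* **A stable law of collapse (Theorem 1).** An open set of data leads to a singularity at one point $x_*$ at a finite time $T$. At that point
$$\gamma=(T-t)^{-\nu+o(1)},\quad \theta=(T-t)^{-s_*\nu+o(1)},\quad u=(T-t)^{-1-\nu+o(1)},\quad \sigma=(T-t)^{(1-s_*)\nu+o(1)}. \tag{1.3}$$
The numbers $\nu>0$ and $s_*\in(0,1)$ are explicit algebraic functions of $(\alpha,m,n)$. The rescaled solution converges to a universal profile.
* **Instability of (1.2) (Theorem 2).** Perturbations that are arbitrarily small in the uniform norm lead to this collapse, near any chosen point. For any given $j$ and small $n$, the solutions (1.2) are also nonlinearly unstable under perturbations that are small in $C^j$.
* **Density (Theorem 3).** Under steady shearing, every solution that enters the softening range has initial data that are a uniform limit of collapsing data.

The results have the following limits. As in [9], $n$ is small. The problem is posed between two plates, at an arbitrary distance, rather than on the whole line. For $C^j$-small perturbations we prove departure from (1.2), but not blow-up.

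The article is arranged as follows. Section 2 recalls earlier work and sets up the problem. Section 3 introduces the collapsing solutions and states Theorem 1, which is proved in Sections 4 and 5. Section 6 contains the instability results.

## 2. Description of the problem

### 2.1 Earlier work

Stability of uniform shear for $m=0$ and weak softening was proved in [3, 13]. Stability and instability were predicted on either side of $q=0$ by the asymptotic analysis of [7]. For $m=0$ and strong softening, Tzavaras [14] showed that prescribed boundary tractions can force a band and cause blow-up. Bertsch, Peletier and Verduyn Lunel [2] showed that a large temperature perturbation localizes as $t\to\infty$, provided the solution is global. Focusing solutions of simpler models were built in [6, 10].

Stress collapse has been studied numerically and by formal asymptotics [4, 15, 16]. We use the idea of Molinari and Clifton [11] that, when the stress is spatially uniform, each material point obeys an ordinary differential equation. Here the uniformity of the stress inside the band has to be proved. The selection of the exponent by smoothness at the center resembles the one in Papageorgiou's solution for the breakup of a viscous thread [12]; see also [5].

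### 2.2 Shear between two plates

Let $x\in\Omega=(-L,L)$ and $t\ge1$, and prescribe smooth plate velocities $v(\pm L,t)=V_\pm(t)$. Put $V=V_+-V_-$ and $g_\pm=\pm V_\pm'$. We assume that each $g_\pm$ is either positive or identically zero. *Data* are positive $C^6$ functions $(u,\theta,\gamma)$ at $t=1$ that satisfy $\int u\,dx=V$ and the compatibility conditions at $\pm L$. Set

$$r=\frac u\gamma,\quad s=\frac{\sigma\gamma}\theta,\quad w=r\max(1,s),\quad z=\frac{\sigma_t}\sigma,\quad k=\alpha s-m-n,\quad F=(\alpha s-m)r .$$

Then

$$nu_t=n\sigma_{xx}=u(z+F),\qquad \pm\sigma_x(\pm L,t)=g_\pm . \tag{2.1}$$

This is a parabolic equation for $\sigma$, coupled to ordinary differential equations for $\theta,\gamma$. Standard theory [8] gives a unique classical solution on a maximal interval $[1,T)$. It depends continuously on the data from $C^3$ to $C^2$, and it continues as long as $\sigma,\theta,\gamma$ stay in a compact subset of $(0,\infty)$. A bound on $w$ bounds $\theta,\gamma,u,F$ and, by the minimum principle, also $1/\sigma$. Hence **$w$ is unbounded if $T<\infty$**.

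For two solutions with the same loading, $\varsigma=\sigma-\bar\sigma$ satisfies $\varsigma_t-\frac{n\sigma}u\varsigma_{xx}=\mathcal R$ with homogeneous Neumann conditions. Therefore

$$\int\frac u\sigma\varsigma_t^2+n\frac d{dt}\int\varsigma_x^2\le\int\frac u\sigma\mathcal R^2,\qquad \mathcal R=n\Big(\frac\sigma u-\frac{\bar\sigma}{\bar u}\Big)\bar\sigma_{xx}-\sigma F+\bar\sigma\bar F . \tag{2.2}$$

### 2.3 Particle variables and the stress rate

Define $\Phi=\gamma^{1+m/n}\theta^{-\alpha/n}$, $\chi=\log(\gamma/\theta)$ and $\psi=\frac1n\log\sigma$. Then

$$r=e^\psi/\Phi,\qquad s=e^{n\psi+\chi},\qquad n\log\Phi=\alpha\chi-q\log\gamma=(m+n)\chi-q\log\theta . \tag{2.3}$$

At each fixed $x$, which we call a *particle*,

$$\Phi_t=-\tfrac1n k\,e^\psi,\qquad \chi_t=r(1-s), \tag{2.4}$$

$$n(\log r)_t=z+kr,\qquad (\log s)_t=z+r(1-s). \tag{2.5}$$

The following one-sided bounds are in the spirit of Aronson and Bénilan [1]. They are proved in the Appendix.

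**Lemma 2.1.** *Let $n$ be small and $\Lambda\ge0$. Suppose $z(\cdot,t_0)\le\Lambda$, and $g_\pm'\le\Lambda g_\pm$ on the time interval considered. Then:*

*(a) $z\le2\Lambda$ as long as $4\Lambda(t-t_0)\le n$. In particular, for $\Lambda=0$ the inequality $z\le0$ persists.*

*(b) $z\le\max\{\Lambda,\,6\sup F^-\}$, where $F^-=\max(-F,0)$.*

## 3. Self-similar collapse

Let $\mu$ be the positive root of

$$n(2+\alpha+n)\mu^2-\big[2q-n(2+\alpha+3m+n)\big]\mu-2(1+m)q=0, \tag{3.1}$$

and set

$$s_*=\frac{1+m+n\mu/2}{1+\alpha},\qquad \nu=\frac2{\mu-2}. \tag{3.2}$$

As $n\to0$ we have $n\mu\to\frac{2(\alpha-m)}{2+\alpha}$ and $s_*\to\frac{2+m}{2+\alpha}$. The profile will solve

$$\Gamma_*+\tfrac\mu2y\Gamma_*'=U_*,\qquad s_*\Theta_*+\tfrac\mu2y\Theta_*'=s_*U_*,\qquad \Theta_*^{-\alpha}\Gamma_*^mU_*^n=1, \tag{3.3}$$

with $\Gamma_*(0)=\Theta_*(0)=U_*(0)=\int_{\mathbb R}U_*=1$.

We next describe the states from which collapse starts. Fix a large number $R$. Let $x_c$ be a nondegenerate local minimum of $\Phi(\cdot,t)$, and let the subscript $c$ denote values at $x_c$. Let $I$ be the component of $\{\Phi\le R^2\Phi_c\}$ that contains $x_c$. Put

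$$\ell=\Big(\frac{2\Phi_c}{\Phi_{xx,c}}\Big)^{1/2},\qquad E=\sup_I\Big(\Big|\log\frac{\Phi_{xx}}{\Phi_{xx,c}}\Big|+\ell|\chi_x|+\ell^2|\chi_{xx}|+\ell|\psi_x|\Big),\qquad s_u=\frac{1+m}{1+\alpha}.$$

**Definition 3.1.** Let $\Lambda\ge1$. A solution has a *$\Lambda$-hot spot* at time $t_0$ if $I\Subset\Omega$ and the following hold.

* (H1) $E<n^{3/4}$, and $s_u<s<3/2$ on $I$.
* (H2) $\sup_{\Omega\setminus I}w<3r_c/R^2$ and $\int_{\Omega\setminus I}uw\,dx<\Lambda$.
* (H3) $z,\sigma,1/\sigma,1/u<\Lambda$ on $\bar\Omega$. On $[t_0,t_0+1]$, $V,g_\pm\le\Lambda$ and $g_\pm'\le\Lambda g_\pm$.

**Theorem 1.** *There are $R$ and $n_0$, depending only on $(\alpha,m)$, and for each $n<n_0$ an even positive solution of (3.3), with the following property. For all $L$ and $\Lambda$ there is $r_\Lambda$ such that every solution having a $\Lambda$-hot spot with $r_c>r_\Lambda$ has a finite lifespan $T$. Moreover there is $x_*\in I$ such that, as $t\to T$:*

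*(i) $u,\theta,\gamma$ stay bounded away from $x_*$, and $v$ converges there to a function that is continuous except for a jump $M>0$ at $x_*$.*

*(ii) At $x_*$ we have $(T-t)\gamma_t/\gamma\to\nu$ and $(T-t)\theta_t/\theta\to s_*\nu$. In particular (1.3) holds.*

*(iii) At $x=x_*+My/u(x_*,t)$, locally uniformly in $y$,*
$$\Big(\frac{\gamma(x,t)}{\gamma(x_*,t)},\frac{\theta(x,t)}{\theta(x_*,t)},\frac{u(x,t)}{u(x_*,t)}\Big)\to(\Gamma_*,\Theta_*,U_*)(y).$$

*The set $\mathcal B$ of data whose solutions reach such a hot spot is open in $C^3$.*

Openness follows from continuous dependence, because the conditions on the solution in Definition 3.1 are strict. The rest of the proof has three parts.

(a) The hot spot keeps its shape while it narrows, and inertia is negligible inside it (Section 4).

(b) The velocity difference across it has a positive limit (Section 5.1).

(c) Its rescalings converge to a solution of a quasi-static problem for all times, and that problem has only one solution (Sections 5.2 and 5.3).

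## 4. Persistence of a hot spot

In this section $C$ depends only on $(\alpha,m)$. The constants $C_R$ and $O_R$ may depend also on $R$, and $C_\Lambda$ also on $n,L,\Lambda$. We choose $R$ large, then $n$ small, then $r_\Lambda$ large. The symbol $o(1)$ refers to $r_c(t_0)\to\infty$. By (2.3), (H1) and (H3), $1/\theta_c(t_0)=o(1)$.

Fix $s_0\in(0,s_u)$ with $\alpha s_0>m$, so that $k\ge1/C$ when $s\ge s_0$. Follow the minimum $x_c(t)$ and the interval $I(t)$ in time, and define

$$\tau=-\log\Phi_c,\quad y=\frac{x-x_c}\ell,\quad J=u_c\ell,\quad Y=|y|+\ell|\chi_x|,\quad f=\ell^2|\psi_{xx}|+\ell\sup_{I}|\psi_x| .$$

Then $d\tau=k_cr_c\,dt/n$. A dot denotes $\partial_\tau$ at fixed $x$. The values $\tau_0,\tau'$ correspond to $t_0,t'$.

Let $[t_0,t^*)$ be the maximal interval on which, for all $t_0\le t'\le t$ and $x\in I(t)$,

$$s_0\le s\le2,\qquad E\le\sqrt n,\qquad \int_{\tau_0}^\tau f(x,\cdot)\le n,\qquad J(t)\ge\tfrac12e^{-(\tau-\tau')/10}J(t'). \tag{B}$$

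We improve each of these inequalities strictly. This will show that $t^*=T$.

**Step 1: geometry.** By Taylor's formula and (2.3), the following hold on $I(t)$ up to factors $1+O_R(\sqrt n)$:

$$\frac\Phi{\Phi_c}=\frac{u_c}u=\frac{r_c}r=1+y^2,\qquad (e^\psi,s,k,\gamma,\theta)=(e^\psi,s,k,\gamma,\theta)_c . \tag{4.1}$$

In particular $J\le\int_Iu\le V$. At the endpoints of $I(t)$ we have $\Phi_x\ne0$ and $n\,\partial_t\log(\Phi/\Phi_c)=k_cr_c-kr>0$. So the endpoints move inward.

**Step 2: rates.** Equations (2.4) read

$$\dot\Phi=-\Phi_ce^{\psi-\psi_c}\frac k{k_c},\qquad \dot\chi=\frac n{k_c}e^{\psi-\psi_c}\frac{\Phi_c}\Phi(1-s). \tag{4.2}$$

Differentiate in $x$, and put $A=\alpha s_c/k_c$ and $h=-\Phi_c\chi_{xx}/\Phi_{xx}$. On $I(t)$,

$$|\dot\Phi_x|\le C_R\Phi_c\ell^{-1}(\ell|\chi_x|+f),\qquad |\dot\chi_x|\le C_Rn\ell^{-1}(Y+f), \tag{4.3}$$

$$\begin{aligned}\partial_\tau\log\Phi_{xx}&=Ah+O_R\big(\ell^2\chi_x^2+\ell^2|\chi_{xx}||y|+f\big),\\ \dot\chi_{xx}&=-\frac n{k_c}\Big[(1-s_c)\frac{\Phi_{xx}}{\Phi_c}+s_c\chi_{xx}\Big]+O_R(n)\,\ell^{-2}(Y+f).\end{aligned} \tag{4.4}$$

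Integrating the first equation of (4.4) along the particle $x_c(t)$ gives

$$\log\frac{\ell(t)}{\ell(t')}=-\tfrac12(\tau-\tau')+O_R(\sqrt n)(1+\tau-\tau'). \tag{4.5}$$

On $I$, both $\partial_\tau\log\gamma$ and $\partial_\tau\log\theta$ lie between $n/C_R$ and $Cn$. Since $r_c=J/(\ell\gamma_c)$, (B) and (4.5) give

$$\frac{r_c(t)}{r_c(t')}\ge\tfrac13e^{(\tau-\tau')/3},\qquad \frac{Jr_c(t)}{Jr_c(t')}\ge\tfrac16e^{(\tau-\tau')/5},\qquad \frac{\theta_c(t)}{\theta_c(t')}\ge\tfrac12e^{n(\tau-\tau')/C_R}. \tag{4.6}$$

Because $\psi_c=\log r_c-\tau$ and $dt=n\,d\tau/(k_cr_c)$, it follows that

$$\psi_c(t)-\psi_c(t')\ge-\tfrac23(\tau-\tau')-\log3,\qquad t^*-t'\le\frac{Cn}{r_c(t')}. \tag{4.7}$$

Thus $t^*-t_0=o(1)$. Lemma 2.1(a) gives $z\le2\Lambda$ on $\bar\Omega\times[t_0,t^*)$. Also $J\le\Lambda$.

**Step 3: shape.** Integrate the equations for $\chi_x$ and $\chi_{xx}$ forward, using (4.5) and (H1). This gives

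$$\ell|\chi_x|+\ell^2|\chi_{xx}|\le C_Rn^{3/4}. \tag{4.8}$$

Now integrate the first inequality of (4.3) backward and the second forward. For $x\in I(t)$ and $\tau_0\le\tau'\le\tau$,

$$\begin{aligned}|y|(\tau')&\le C_Re^{-(\tau-\tau')/3}+C_R\int_{\tau'}^\tau e^{-(\tau''-\tau')/3}(\ell|\chi_x|+f)\,d\tau'',\\ \ell|\chi_x|(\tau')&\le2e^{-(\tau'-\tau_0)/3}+C_Rn\int_{\tau_0}^{\tau'}e^{-(\tau'-\tau'')/3}(Y+f)\,d\tau''.\end{aligned} \tag{4.9}$$

Integrating in $\tau'$ and absorbing the term of order $n$ yields $\int_{\tau_0}^\tau Y\le C_R$.

By (4.4) and (4.8),

$$\dot h=-h-Ah^2+\frac n{k_c}(1-s_c-s_ch)+O_R(n^{3/4}Y+f). \tag{4.10}$$

The main terms are the same for all particles, and $|h|\le C_Rn^{3/4}$. So the difference of two solutions of (4.10) is damped at a rate at least $1/2$. Let $[\,\cdot\,]$ denote the difference between two particles $x,\tilde x\in I(t)$. For $\tau_0\le\tau_1\le\tau$ we obtain

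$$\big|[\log\Phi_{xx}]\big|(\tau)\le\big(\big|[\log\Phi_{xx}]\big|+C_R\big|[h]\big|\big)(\tau_1)+C_R\int_{\tau_1}^\tau\big(n^{3/4}(Y+\tilde Y)+f+\tilde f\big). \tag{4.11}$$

Taking $\tau_1=\tau_0$ gives $|\log(\Phi_{xx}/\Phi_{xx,c})|\le C_Rn^{3/4}$.

**Step 4: the ratio $s$.** By (2.5), $s\le\frac32e^{2\Lambda(t-t_0)}<2$ on $I$. For the lower bound, suppose a particle of $I(t)$ has $s(t')=s_u$ and $s\le s_u$ on $[t',t]$. On that interval $1-s\ge\alpha s-m>k$, and $r/r_c=1+O_R(Y+f)$. By (4.7),

$$\log\frac{s(t)}{s_u}\ge n\int_{\tau'}^\tau\Big(\frac{1-s}{k_c}-\frac23\Big)-C_Rn\ge-C_Rn .$$

Hence $s>s_0$.

**Step 5: the exterior is frozen.** By (2.1) and (2.5), the quantities $n(\log w)_t$ and $n(\log u)_t$ are at most $C(\Lambda+w)$. If a particle has $w(x,t')\le r_c(t')/R$, then (4.7) and a continuity argument give

$$\frac1n\int_{t'}^{t^*}(\Lambda+w)\,dt\le C\,\frac{\Lambda+w(x,t')}{r_c(t')}\le\frac CR . \tag{4.12}$$

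After time $t'$, the values of $u$ and $w$ at this particle therefore at most double, and $\Phi,\gamma,\theta,\Phi/\gamma$ change by at most a factor $2$.

This applies to each particle from the time $t_x$ at which it leaves $I$, since then $w\le3r_c/R^2$. For particles initially outside $I$, take $t_x=t_0$.

The particles with exit time in $[\tau-i-1,\tau-i]$ occupy a set of length at most $CR\,\ell(t_x)$. At exit they have $uw\le CR^{-4}u_cr_c(t_x)$. Summing over $i$ with (4.6), we obtain

$$\int_{\Omega\setminus I(t)}uw\,dx\le C(\Lambda+R^{-3}Jr_c),\qquad \sup_{\Omega\setminus I(t)}w\le CR^{-2}r_c . \tag{4.13}$$

**Step 6: inertia.** We have $n\sigma_{xx}\le Cu(\Lambda+w)$, $\int\sigma_{xx}\ge0$ and $|\sigma_x(\pm L)|\le\Lambda$. So (4.1) and (4.13) bound $\sigma_{xx}$ in $L^1$, and

$$\|\sigma_x\|_\infty+\int u|z|\,dx\le C_\Lambda(1+Jr_c). \tag{4.14}$$

Use the identities $\ell/\sigma_c=J/(r_cs_c\theta_c)$ and $\ell^2u_cr_c/\sigma_c=J^2/(s_c\theta_c)$. Together with (4.14) and (2.1), they give

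$$\frac{\ell\|\sigma_x\|_\infty}{\sigma_c}\le\frac{C_\Lambda}{\theta_c},\qquad f\le\frac{C_\Lambda}{\theta_c}\Big(1+\frac{|z|}{r_c}\Big)\ \text{ on } I. \tag{4.15}$$

Along a particle of $I$, the function $\psi$ has total variation at most $C$ on each unit $\tau$-interval. Indeed, its total increase is $o(1)$ because $z\le2\Lambda$, and its net decrease is bounded by (4.7). Since $|z|r_c^{-1}d\tau=k_c|\psi_t|\,dt$, summing over unit intervals with (4.6) gives

$$\int_{\tau'}^\tau f\le\frac{C_\Lambda}{\theta_c(t')}=o(1). \tag{4.16}$$

With Step 3, this improves the second and third inequalities of (B).

**Step 7: the velocity difference.** Put $K=R^3\Lambda^2$. Let $t_K$ be the first time at which $Jr_c\ge K$, or $t_K=t^*$ if there is none.

For $t<t_K$, (4.14) shows that $e^\psi=\sigma^{1/n}$ is Lipschitz in $x$ with constant $C_\Lambda$. Also $n(e^\psi)_t=(\Phi/\gamma)uz$. The factor $\Phi/\gamma$ is at most $C_\Lambda$: this holds initially by (H3), it decreases inside $I$, and Step 5 applies outside. Hence $\|(e^\psi)_t\|_{L^1}\le C_\Lambda$, and by interpolation

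$$\|e^{\psi(t)}-e^{\psi(t_0)}\|_\infty\le C_\Lambda\sqrt{t-t_0}=o(1).$$

Since $J=e^{\psi_c+\tau}\gamma_c\ell$, (4.5) gives $J(t)\ge0.9\,J(t')$ for $t'\le t\le t_K$.

Now let $t'\ge t_K$, so that $Jr_c(t')\ge K/6$. Let $Q(t')$ be the interval $\{|y|\le R/8\}$ at time $t'$. By (4.1), the bounds (4.13) hold at time $t'$ with $Q(t')$ in place of $I(t')$. Then (4.12) gives, for all $t\ge t'$,

$$\int_{\Omega\setminus Q(t')}\big(u(t)-u(t')\big)\,dx\le\frac{C(\Lambda^2+R^{-3}Jr_c(t'))}{r_c(t')}\le CR^{-3}J(t').$$

The total $\int u=V$ is nondecreasing. Therefore

$$\int_{Q(t')}u(x,t)\,dx\ge(\pi-C/R)\,J(t')\qquad\text{for all } t\ge t'\ge t_K. \tag{4.17}$$

If $\tau-\tau'\le1$, then (4.3) along the particle $x_c(t)$ gives $|x_c(t)-x_c(t')|\le\ell(t')$. So $Q(t')\subset I(t)$ by (4.5). The left side of (4.17) is then at most $(\pi+O_R(\sqrt n))J(t)$, whence $J(t)\ge e^{-1/10}J(t')$. Iterating and combining the two stages improves the last inequality of (B), with $0.8$ in place of $\frac12$.

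We conclude that $t^*=T$, and $T<\infty$ by (4.7). If $\tau$ stayed bounded, then so would $r_c=e^{\psi_c+\tau}$, and so would $w$ by (4.13). This is impossible. Hence $\tau\to\infty$, and the intervals $I(t)$ shrink to an interior point $x_*$. By Step 5, $u,\theta,\gamma$ stay bounded away from $x_*$.

## 5. Convergence to the universal profile

In Sections 5.1 and 5.2, constants may depend on the solution.

### 5.1 The velocity jump

Write $X=|x-x_*|/\ell(t)$. A particle that left $I$ at a time $t_x>t_0$ satisfies

$$X\le Ce^{2(\tau-\tau_x)/3},\qquad \Phi/\Phi_c\ge e^{\tau-\tau_x},\qquad \gamma\le C\gamma_c,$$

by (4.5) and Step 5. Put $\rho=\ell e^{\kappa\tau}$, with $\kappa\in(0,\frac14)$ so small that $e^{\kappa\tau}/\theta_c\to0$. By (4.15), $\sigma/\sigma_c\to1$ uniformly on $|x-x_*|\le\rho$. So for $t$ near $T$,

$$u\le Cu_c(1+X)^{-3/2}\qquad\text{when } |x-x_*|\le\rho(t). \tag{5.1}$$

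Let $x$ be near $x_*$ with $|x-x_*|>\rho(t)$, and let $t''<t$ be the last time at which $\rho=|x-x_*|$. By Step 5, (5.1) and the inequality $\rho\ge e^{-\tau}/C$,

$$u(x,t)\le2u(x,t'')\le CJ(t'')\,|x-x_*|^{-1+\kappa/2}. \tag{5.2}$$

For $x\ne x_*$ the limit $u(x,T)$ exists, since $(\log u)_t$ is bounded above. By (5.2) and dominated convergence,

$$M(t):=\int_{|x-x_*|\le\rho(t)}u\,dx\ \longrightarrow\ M:=V(T)-\int_\Omega u(x,T)\,dx .$$

Thus $v$ converges away from $x_*$, and its limit has the jump $M$.

Suppose $M=0$. Then $J\le M(t)\to0$, so there are times $t'$ arbitrarily close to $T$ with $J(t')=\max_{[t',T)}J$. For such $t'$, (4.17) and (5.2) give

$$3J(t')\le M(t)+CJ(t')\,\ell(t')^{\kappa/2}\qquad (t>t').$$

Letting $t\to T$ gives a contradiction. This proves (i).

### 5.2 The limit problem

The particle $x_*$ never leaves $I$. So $Y(x_*,\cdot)$ is integrable, and it tends to zero by (4.9). Also $Y(x,\cdot)\le Y(x_*,\cdot)+CX$ on $I$. Apply (4.11) with $\tilde x=x_*$. Let first $t\to T$, using continuity in $x$ at the fixed time $\tau_1$, and then $\tau_1\to\infty$. We obtain

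$$\limsup_{t\to T}\ \sup_{X\le\eta}\Big|\log\frac{\Phi_{xx}(x,t)}{\Phi_{xx}(x_*,t)}\Big|\le C\eta\qquad(0<\eta\le1). \tag{5.3}$$

Take any sequence $\tau_j\to\infty$. Consider the solution at time $\tau_j+\tau$ and at the point $x=x_*+\ell(\tau_j)y$. By Step 6 and Helly's theorem, along a subsequence $s_c$ converges pointwise to a function $S:\mathbb R\to[s_0,2]$. Likewise $\psi_c-\psi_c(\tau_j)$ converges pointwise to a function $\Psi$.

The functions $\Phi/\Phi_c$, $s/s_c$ and $\gamma/\gamma_c$ also converge along a subsequence, locally uniformly. To see this, note that a bounded set of $y$ lies in $I$ for sufficiently negative $\tau$. There (B) gives compactness. Equations (4.2) and the convergence $\sigma/\sigma_c\to1$ carry this forward in time.

For $y\ne0$, write the three limits as

$$1+e^p=\frac1\omega,\qquad 1-He^p,\qquad G .$$

From now on $k=\alpha S-m-n$ and $A=\alpha S/k$. Passing to the limit in (4.2) gives

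$$\begin{aligned}\dot p&=1+AH,\qquad\qquad \partial_\tau\log G=-\frac nk(1-\omega),\\ \dot H&=-H-AH^2+\frac nk(1-S-SH)\big[1-(1+H)(1-\omega)\big].\end{aligned} \tag{5.4}$$

As $\tau\to-\infty$ we have $p\to-\infty$ and $G\to1$. By (4.8) and $Y(x_*,\cdot)\to0$, we also have $|H|\le C_Rn^{3/4}$ for very negative $\tau$. The last equation of (5.4) then gives $|H|\le Cn$ for all $\tau$, with $C=C(\alpha,m)$.

Let $h(\tau)$ now denote the unique solution on $\mathbb R$ of size $O(n)$ of that equation with $\omega=1$. Subtracting the two equations gives $|H-h|\le Cn(1-\omega)$.

By (5.3), $e^{p(y,\tau)-p(\tilde y,\tau)}\to y^2/\tilde y^2$ as $\tau\to-\infty$, and $e^{p(y,0)}/y^2\to1$ as $y\to0$. Hence

$$p(y,\tau)=\log y^2+\int_0^\tau(1+Ah)+\int_{-\infty}^\tau A(H-h). \tag{5.5}$$

Finally, $M(t)\to M>0$ and (5.1) give

$$\Psi(\tau)+\tau+\int_0^\tau\frac nk+\log\int_{\mathbb R}G\omega\,dy=\text{const}. \tag{5.6}$$

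By (2.3) and (4.2), $\log S=n\Psi+\int_0^\tau n(1-S)/k+\text{const}$. Differentiating (5.6), we find

$$\partial_\tau\log S=n\Big[\frac{1-S}k-B_1+\frac{\alpha SB_2-nB_1}k\Big],\qquad B_1=\langle\omega\rangle,\quad B_2=\langle H(1-\omega)\rangle . \tag{5.7}$$

Here $\langle\cdot\rangle$ is the average over $y\in\mathbb R$ with weight $G\omega$.

### 5.3 Uniqueness for the limit problem

**Lemma 5.1.** *For small $n$, the problem (5.4), (5.5), (5.7) has at most one solution on $\mathbb R$ with $s_0\le S\le2$, $|H|\le Cn$, $|H-h|\le Cn(1-\omega)$ and $G(y,-\infty)=1$.*

*Proof.* Constants here depend only on $(\alpha,m)$. Let $\Delta$ denote the difference of two solutions, the second marked by a tilde, and let $\delta=\sup|\Delta S|$. The equation for $h$ gives $|\Delta h|\le Cn\delta$.

Fix $y$, and put $W=\min(1,e^p+e^{\tilde p})$ and $l=1+\log(1+y^2)$. We have $\dot p=1+O(n)$. By (5.5), $p$ vanishes at the time $-(1+O(n))\log y^2+O(n)$. Consequently

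$$\int_{-\infty}^0W\le Cl,\qquad \int_{-\infty}^0W|\tau|\le Cl^2 .$$

At $\tau=0$ it also follows that $G\omega\le C(1+|y|)^{-3/2}$ and $\int G\omega\,dy\ge1/C$.

The equation for $H-h$ gives

$$\partial_\tau|\Delta(H-h)|\le-\tfrac12|\Delta(H-h)|+CnW(\delta+|\Delta p|).$$

Put $Z(\tau)=\int_{-\infty}^\tau W(\delta+|\Delta p|)$. For $\tau\le0$, this inequality, (5.4) and (5.5) imply

$$|\Delta(H-h)|+|\Delta\log G|\le CnZ,\qquad |\Delta p|\le Cn(\delta|\tau|+Z).$$

Hence $\dot Z\le CW\delta(1+|\tau|)+CnWZ$. By Gronwall's inequality,

$$Z(0)\le C\delta\,l^2e^{Cnl}\le C\delta(1+|y|)^{1/4}.$$

This is integrable against $(1+|y|)^{-3/2}$, so $|\Delta B_1|+|\Delta B_2|\le Cn\delta$ at $\tau=0$. The problem is invariant under a shift of $\tau$ combined with a dilation of $y$, and dilations do not change $B_1,B_2$. So the same bound holds for all $\tau$.

For fixed $B_1,B_2$, the bracket in (5.7) has $S$-derivative $-q/k^2+O(n)\le-1/C$. Therefore

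$$\partial_\tau|\Delta\log S|\le n\big(-C^{-1}|\Delta\log S|+Cn\delta\big)\qquad\text{on }\mathbb R .$$

Since $\Delta\log S$ is bounded, $\delta\le Cn\delta$, and so $\delta=0$. Then $Z=0$, and the solutions coincide. ∎

*End of the proof of Theorem 1.* By Lemma 5.1 and shift invariance, $S$ and $h$ are constant, and $p,H,G$ are functions of $ye^{(1+Ah)\tau/2}$.

Put $\mu=k(1+Ah)/n$. The equation for $h$ becomes $h(\mu+S)=1-S$, whence

$$(n\mu+m+n)(\mu+S)=\alpha S(\mu+1).$$

By (5.6), $k\dot\Psi=-k-n+n\mu/2$. Since $S$ is constant, also $k\dot\Psi=S-1$. Thus $(1+\alpha)S=1+m+n\mu/2$. Eliminating $S$ gives (3.1), and $S=s_*$.

At $\tau=0$, the functions $\Gamma_*=G$, $U_*=G\omega$ and $\Theta_*=G/(1-He^p)$ solve (3.3). We dilate $y$ so that $\int U_*=1$. The limit depends neither on the sequence nor on the solution. Since $M(t)\to M$, this proves (iii).

We have also shown that $s_c\to s_*$ and that $r_c(\tau+\tau')/r_c(\tau)\to e^{n\tau'/(k\nu)}$. By (4.6) and dominated convergence,

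$$(T-t)\,r_c=\int_0^\infty\frac n{k_c(\tau+\tau')}\,\frac{r_c(\tau)}{r_c(\tau+\tau')}\,d\tau'\longrightarrow\nu .$$

Since $\gamma_t/\gamma=r$ and $\theta_t/\theta=rs$, this proves (ii). ∎

## 6. Emergence of collapse from small perturbations

### 6.1 Nucleation of a hot spot

Bars denote a reference solution, with lifespan $\bar T\le\infty$.

**Proposition 6.1.** *Let $n<n_0(\alpha,m)$, $\mathcal X\subset\Omega$ and $t_1<\bar T$. Suppose that on $\mathcal X\times[t_1,\bar T)$*

$$\bar z\le0,\qquad \bar s\le1,\qquad \inf\bar\Phi=0 .$$

*Then for every $\eta>0$ there are data in $\mathcal B$, for the same loading, that differ from the reference data by less than $\eta$ in the uniform norm. The perturbation and the point $x_*$ lie within distance $\eta$ of a point of $\mathcal X$.*

*Proof.* **Step 1: runaway of a particle.** Fix a small $\epsilon>0$. Choose $x_0\in\mathcal X$ and $t_2\in(t_1,\bar T)$ with $\bar\Phi(x_0,t_2)<\epsilon$. For $0\le\beta\le\epsilon$, solve (2.4) with the given stress $\bar\sigma(x_0,t)$ and with

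$$(\Phi,\chi)=(\bar\Phi-\beta,\ \bar\chi)\qquad\text{at } (x_0,t_1).$$

We call these solutions *test particles*. If $\epsilon$ is small, independently of $x_0$, they extend back to $t=1$ and are there as close to the reference state as we wish.

For $t\ge t_1$ we have $s\le1$ by (2.5). The variational equations

$$(-\Phi_\beta)_t=\tfrac1n\alpha se^\psi\chi_\beta,\qquad (\chi_\beta)_t=r(1-s)\frac{-\Phi_\beta}\Phi-rs\chi_\beta$$

are therefore cooperative. So $\chi_\beta\ge0$ and $-\Phi_\beta\ge1$, which gives

$$\Phi(\epsilon,t)+\epsilon-\beta\le\Phi(\beta,t)\le\bar\Phi(x_0,t)-\beta .$$

The quantities $\chi$ and $\Phi_t$ are bounded. Hence $\Phi(\epsilon,t)$ reaches zero at some time $T_*<t_2$, and all the test particles exist until then.

For $\beta=\epsilon$ we have $r\ge1/(C(T_*-t))$. Since $(e^{-\chi})_t=r(\bar\sigma-e^{-\chi})$, it follows that $s\to1$. By (2.5), the region $\{s\ge\frac12(1+s_u),\ r\ge r_1\}$ is forward invariant if $r_1$ is large. So all test particles with $\beta\ge\epsilon-\beta_0$ lie in it after some time $t_3<T_*$, for some $\beta_0>0$. The other test particles have $\Phi\ge\beta_0$. In particular $F^-$ is bounded on $[0,\epsilon]\times[1,T_*)$.

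**Step 2: shape near the runaway.** At fixed $t$, let $X_1\le0$ and $X_2$ be the first two derivatives of $\chi$ with respect to $\log\Phi$ along the family. They satisfy

$$\begin{aligned}\tfrac nr\,\partial_tX_1&=-(k+ns)X_1+\alpha sX_1^2-n(1-s),\\ \tfrac nr\,\partial_tX_2&=-(2k+ns-3\alpha sX_1)X_2+O(n+|X_1|+X_1^2).\end{aligned}$$

In the invariant region $k\ge1/C$, and $\int_{t_3}^tr/n\ge C^{-1}\log(\Phi(t_3)/\Phi(t))$. Hence $|X_1|+|X_2|\le Cn$ wherever $\Phi$ is sufficiently small, with $C=C(\alpha,m)$.

Take $t_0$ close to $T_*$. Choose a smooth, compactly supported function $\beta(y)\in[0,\epsilon]$, nonincreasing in $|y|$, with

$$\Phi(\beta(y),t_0)=\Phi(\epsilon,t_0)(1+y^2)\qquad\text{for } |y|\le2R .$$

Then $|\chi_y|+|\chi_{yy}|\le Cn$ on this interval.

**Step 3: the perturbed solution.** Put $y=(x-x_0)/\delta$. At $t=1$, keep $\sigma=\bar\sigma$, and multiply $\bar\theta$ and $\bar\gamma$ by the ratios $\theta(\beta(y),1)/\theta(0,1)$ and $\gamma(\beta(y),1)/\gamma(0,1)$ of test-particle values. This changes $\int u$ by $O(\delta)$. Restore $\int u=V$ by adding to $u$ a multiple of a fixed cutoff supported near $x_0$, adjusting $\theta$ so that $\sigma$ is unchanged.

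Now let $\delta\to0$ with $t_0$ fixed. Take a compact subset of $(0,\infty)^3$ that is a neighborhood of all values of $(\sigma,\theta,\gamma)$ attained on $[1,t_0]$ by the reference solution and the test particles. While the solution stays in this set,

$$|\mathcal R|\le C(|\varsigma|+|\theta-\bar\theta|+|\gamma-\bar\gamma|).$$

The initial difference is $O(\sqrt\delta)$ in $L^2$. So (2.2), the equations for $\theta,\gamma$ and Gronwall's inequality give $\|\sigma-\bar\sigma\|_{H^1}\le C\sqrt\delta$.

By continuous dependence for (2.4), the solution is uniformly close to the test particle $\beta(y)$ on the support of $\beta$, and to the reference solution elsewhere. Thus it stays in the compact set and exists up to $t_0$.

The bounds on $z(\cdot,1)$ and on $F^-$ do not depend on $t_0$ or on small $\delta$. By Lemma 2.1(b), neither does the resulting upper bound on $z$. As in Step 6 of Section 4, $\|\sigma_x\|_\infty$ and $\sup_x\int_1^{t_0}|\sigma_{xx}|\,dt$ are then bounded as $\delta\to0$. Hence $\sigma_y\to0$ uniformly, and $\sigma_{yy}\to0$ in $L^1(1,t_0)$ uniformly in $y$. Differentiating (2.4) twice, we see that $(\Phi,\chi)(\cdot,t_0)$ converges to the test family in $C^2$ with respect to $y$.

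For small $\delta$, Step 2 now gives (H1). Conditions (H2) and (H3) hold with a $\Lambda$ independent of $t_0$. Indeed, the support of $\beta$ contributes $O(\delta)$ to $\int uw$, and the test particles have $u=\gamma e^\psi/\Phi$ bounded below and $w=e^\psi/\Phi$. Since $r_c\to\infty$ as $t_0\to T_*$, we can arrange $r_c>r_\Lambda$. ∎

### 6.2 Instability of the focusing solutions

Restrict (1.2) to $\Omega\times[1,\infty)$, with any $L$, and let the plates follow it: $V_\pm=\bar v(\pm L,t)$. This loading is admissible, since $g_\pm=t^{b-1}(b\mathcal V+\lambda\xi\mathcal V')>0$ at $\xi=Lt^\lambda$.

For fixed $0<\lambda<2(\alpha-m)/(1+m)$ and small $n$, the profiles of [9] come from a heteroclinic orbit, two of whose coordinates are $t\bar r$ and $\bar s$. The orbit ends at an explicit equilibrium and lies on a slow manifold. As $n\to0$ it converges to a singular orbit contained in $\{\bar s=s_u,\ 0<t\bar r\le a\}$; see [9, Theorem 1 and Sections 5, 7]. In our notation this gives:

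* (P1) For $x\ne0$, as $t\to\infty$, $t\bar r$ has a positive limit, $\bar s$ has a limit less than $1$, and $t\bar z\to d+\lambda$.
* (P2) As $n\to0$, the order of smoothness of the profile tends to infinity. Uniformly in $(x,t)$,
$$t\bar r\le a+o(1),\qquad \bar s=s_u+o(1),\qquad t\bar z=O(1),\qquad nt\,\bar u_t/\bar u=o(1).$$

**Theorem 2.** *(i) Let $n<n_0(\alpha,m)$ and $\lambda>0$. Let (1.2) be any solution with $\Gamma,\Theta,\Sigma$ positive, even and $C^6$, and with $\mathcal V$ odd. Then there are arbitrarily small perturbations of its data in the uniform norm, supported arbitrarily near $x=0$, whose solutions collapse in finite time as in Theorem 1.*

*(ii) For the profiles of [9] and $n<n_0(\alpha,m,\lambda)$, the perturbation and the singularity can be placed arbitrarily near any point of $\Omega$.*

*(iii) For every $j$ there is $\eta>0$ such that the following holds for these profiles when $n<n_0(\alpha,m,\lambda,j)$. There are perturbations, arbitrarily small in $C^j$, for which one of $|\log(u/\bar u)|$, $|\log(\theta/\bar\theta)|$, $|\log(\gamma/\bar\gamma)|$ exceeds $\eta$ at some point and time.*

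*Proof.* (i) At $x=0$ we have $\bar z=d/t<0$ and $\bar s=c/a<1$, and $\bar\Phi$ is proportional to $t^{1+d/n}$. For small $n$, $d<-2q/(1+\alpha+q)<-n$. Apply Proposition 6.1 with $\mathcal X=\{0\}$.

(ii) The limit of $d+\lambda$ as $n\to0$ is $\frac{(1+m)\lambda-2(\alpha-m)}{1+2\alpha-m}<0$. So $d+\lambda<-n$ for small $n$. By (P1), Proposition 6.1 applies to any single point $x_0\neq0$, with $t_1$ large.

(iii) Take $\phi\in C_c^\infty$ with $\phi(0)=1$ and $\int\phi=0$. At $t=1$ put $u=\bar u+\delta^{j+1}\phi(x/\delta)$ and $\gamma=\bar\gamma$, and choose $\theta$ so that $\sigma=\bar\sigma$. The perturbation is $O(\delta)$ in $C^j$.

Write $\hat u=\log(u/\bar u)$, and similarly for the other fields. Suppose that $|\hat u|,|\hat\theta|,|\hat\gamma|\le\eta$ at all times, so that the solution is global. Below, $C$ is independent of $\eta$ and $n$, and $n$ is small in terms of $\eta$. The letter $D$ stands for any quantity bounded by $\delta^{j+3/2}$ times a constant independent of $\delta$.

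Put $\zeta=\alpha\hat\theta-m\hat\gamma=n\hat u-\hat\sigma$ and $F_0=t\bar F(0,t)$. By (P2), $1/C\le F_0\le C$ and $0<t\bar F\le F_0+o(1)$. The equations for $\gamma$ and $\theta$ give

$$t|\hat\theta_t|+t|\hat\gamma_t|\le C(|\hat u|+|\hat\theta|+|\hat\gamma|),\qquad t\zeta_t=(t\bar F+O(\eta))\hat u+O(|\hat\theta|+|\hat\gamma|). \tag{6.1}$$

*Growth of the stress perturbation.* Let $\varrho=(1+C_1\eta)F_0/n$, and define

$$\|\varphi\|^2=\int_1^\infty\!\!\int_\Omega\varphi^2\,\bar\sigma\bar u\,t^{-2\varrho}\,dx\,dt .$$

Multiply the identity $\frac12\frac d{dt}\int(v-\bar v)^2=-\int(\sigma-\bar\sigma)(u-\bar u)$ by $t^{-2\varrho}$ and integrate. This gives

$$n\|\hat u\|\le(1+C\eta)\|\zeta\|+D .$$

For $\varphi=\hat\theta,\hat\gamma,\zeta$, integrate $\partial_t(\varphi^2\bar\sigma\bar u\,t^{1-2\varrho})$ and use (P2) to get $(1-\eta)\varrho\|\varphi\|\le\|t\varphi_t\|+D$. By (6.1),

$$\|\hat\theta\|+\|\hat\gamma\|\le Cn\|\hat u\|+D,\qquad \varrho\|\zeta\|\le(1+C\eta)F_0\|\hat u\|+D .$$

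For $C_1$ large, these inequalities imply $\|\hat u\|+\|\hat\theta\|+\|\hat\gamma\|\le D$.

In (2.2) we have $|\mathcal R|\le C\bar\sigma t^{-1}(|\hat u|+|\hat\theta|+|\hat\gamma|)$. By (P2), $\bar\sigma$, $\bar u$ and their inverses grow at most like $t^{o(1/n)}$. Hence

$$|\hat\sigma(0,t)|\le D\,t^{(1+C\eta)F_0/n}. \tag{6.2}$$

*Growth at the center.* At $x=0$, consider the inequalities

$$|\hat\theta|+|\hat\gamma|\le C_2\zeta,\qquad |\hat\sigma|\le\eta\zeta .$$

They hold at $t=1$. While they hold, $\hat u=(1+O(\eta))\zeta/n$. Then (6.1) shows that the first inequality is preserved if $C_2$ is large, and that

$$\zeta\ge c_n\,\delta^{j+1}\,t^{(1-C\eta)F_0/n}$$

with $c_n>0$ independent of $\delta$. By (6.2), the second inequality persists until $t^{F_0/n}=\delta^{-1/(C_3\eta)}$, for a suitable $C_3$ and small $\delta$. At that time $\zeta\ge c_n\delta^{j+1-1/(2C_3\eta)}$. If $\eta$ is small in terms of $j$, this tends to infinity as $\delta\to0$, a contradiction. ∎

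### 6.3 Steady shearing

**Theorem 3.** *Let $n<n_0(\alpha,m)$, and let the plates move at constant velocities. Suppose a solution satisfies $\sigma_t\le0$ and $\sigma\gamma\le\theta$ throughout the slab at some time. Then its initial data are a uniform limit of data in the open set $\mathcal B$.*

*Proof.* By Lemma 2.1(a) and (2.5), the inequalities $z\le0$ and $s\le1$ persist. In view of Proposition 6.1 with $\mathcal X=\Omega$, it suffices to show that $\inf\Phi=0$.

If the lifespan is finite, then $w=r$ is unbounded while $\sigma$ is bounded. So $\inf\Phi=\inf e^\psi/r=0$.

Suppose instead that the solution is global and that $\Phi$ is bounded below. By (2.3), $\sigma\le e^{-\chi}\le C\gamma^{-q/\alpha}$. Hence $\gamma_t=\gamma e^\psi/\Phi\le C\gamma^{1-q/(n\alpha)}$, and $\gamma\le Ct^{n\alpha/q}$. Since $n\alpha<q$, this contradicts $\int\gamma\,dx\ge V(t-1)$. ∎

Every uniform shearing solution satisfies the hypothesis at large times, because for it $s\to s_u\in(m/\alpha,1)$ and $z=-F$.

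## Appendix. Proof of Lemma 2.1

Let $\omega=u_t/u=(z+F)/n$. From $u_{tt}=(\sigma z)_{xx}$ and the definition of $F$,

$$\omega_t=\omega z-\omega^2+\frac{\sigma z_{xx}+2\sigma_xz_x}u,\qquad F_t=F\omega+\alpha rsz-r^2(\alpha s^2-m).$$

Hence $z=n\omega-F$ solves

$$z_t-\frac nu(\sigma z_{xx}+2\sigma_xz_x)=N:=z^2-mrz-\frac{(z+F)(z+2F)}n+r^2(\alpha s^2-m),$$

with the boundary conditions $\pm\sigma z_x+g_\pm z=g_\pm'$.

For all $s\ge0$ we have $n(\alpha s^2-m)\le(\alpha s-m)^2$. For $m>0$, the discriminant condition for this inequality is $q\ge0$. For $m<0$ it holds if $n\le\min(\alpha,|m|)$, and for $m=0$ if $n\le\alpha$. Also $-mr\le\max(F,0)$. So wherever $z\ge0$,

$$nN\le-\tfrac12z^2+3zF^--F^2\le\min\big\{2z^2,\ z(3F^--z/2)\big\}.$$

Comparison with the solution of $nZ'=2Z^2$, $Z(t_0)=\Lambda$, gives (a). Comparison with a constant gives (b). The boundary inequality holds because $g_\pm Z\ge g_\pm'$ when $Z\ge\Lambda$. ∎
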